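\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{times,bm,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\PV}{\mathrm{PV}}

\begin{document}

\title{Exact third-order Kohn-Luttinger pairing in two-dimensional
Fermi mixtures with arbitrary density and mass imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional mixture of two spin-polarized Fermi gases can form a
topological $p_x+ip_y$ superfluid through interspecies repulsion alone.
Second-order theory leaves the critical temperature of the majority species
uncertain by a factor exponential in the inverse gas parameter, and gives no
pairing of the minority species. Here we obtain the complete third-order
intraspecies pairing vertex in elementary functions, for all scattering
angles, density ratios and mass ratios. The calculation rests on an inversion
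in momentum space that exchanges particle-particle and particle-hole
contributions. It fixes the weak-coupling critical temperature of the majority
up to a constant prefactor. It also shows that the minority pairs at every
imbalance, and that the $p$-wave channel leads for both species. For equal
densities and masses the $p$-wave coupling is $8(2\ln2-1)f_0^3\simeq3.09f_0^3$,
where $f_0$ is the gas parameter, about half the commonly quoted value.
\end{abstract}

\maketitle

\textit{Introduction:}
Identical fermions paired in a two-dimensional (2D) $p_x+ip_y$ state bind
Majorana zero modes to vortices, which then obey non-Abelian statistics
\cite{ReadGreen,Ivanov}. In cold gases the direct route to this state, a
$p$-wave Feshbach resonance, suffers from rapid losses \cite{Gaebler}.
Marienko, Sau and Tewari \cite{MST} proposed to use the Kohn-Luttinger effect
\cite{KL} instead. In a mixture of two spin-polarized species A and B, density
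fluctuations of B mediate an attraction between A atoms. Their 2D estimate uses
the second-order result \cite{KC,RK}
\begin{equation}
T_{cA}\sim\eps_{FA}\exp\left[-\frac{1}{4f_0^2\,\eta(1-\eta)}\right],
\label{old}
\end{equation}
where $\eta=p_B/p_A<1$ is the ratio of the Fermi momenta. They left the higher
orders open.

The next order matters even at arbitrarily weak coupling. It adds a term of
order $1/f_0$ to the exponent of Eq.~(\ref{old}), and for the minority species
it is the leading source of pairing. In 3D the corrections have been computed
numerically \cite{Efremov3D}. In 2D, Chubukov showed that the balanced gas of
equal masses pairs at third order \cite{Chubukov}, and Feldman \textit{et al.}
analyzed the dominant attraction in the same case \cite{FKST}. Efremov
\textit{et al.} evaluated the diagrams numerically, obtained the $p$-wave
coupling $6.1f_0^3$ quoted in Ref.~\cite{MST}, and plotted $T_c$ against
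polarization for equal masses \cite{Efremov2D}. Recently Kane found the angular
average of the same diagrams analytically for equal masses and densities
\cite{Kane}. That average does not enter odd-parity pairing. To our knowledge no
analytic third-order vertex has been available for an imbalanced mixture.

In this paper we derive it for all densities and masses. The vertex is given in
Eqs.~(\ref{Fmaj}) and (\ref{Fmin}), the $p$-wave coupling in
Eq.~(\ref{lambda}), and the critical temperatures in Eqs.~(\ref{Tmaj}) and
(\ref{Tmin}). The perturbative coefficients are exact. To pass from them to
$T_c$ we use the standard weak-coupling theory of the Cooper instability.

\textit{Model and third-order vertex:}
We set $\hbar=1$ and consider
\begin{equation}
H=\sum_{i=A,B}\sum_{\bm p}\xi_i(\bm p)\,c^\dagger_{\bm pi}c_{\bm pi}
+U\!\int\! d^2x\;n_An_B ,
\end{equation}
with $\xi_i=p^2/2m_i-\mu_i$, $\mu_i=p_i^2/2m_i$, and a large cutoff $\Lambda$
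on relative momenta. Hartree shifts are absorbed in $\mu_i$. Let $N_i=m_i/2\pi$
and $N_r=m_r/2\pi$, where $m_r$ is the reduced mass. The scattering length $a$
and the gas parameter are defined by
\begin{equation}
\frac1{f_0}=-\ln(p_A^2a^2)=\frac{1}{N_rU}+\ln\frac{\Lambda^2}{p_A^2},
\end{equation}
as in Ref.~\cite{Efremov2D}. The mass ratio $r=m_A/m_B$ will enter through
\begin{equation}
M=\frac{N_AN_B}{N_r^2}=\frac{(1+r)^2}{r},\qquad
C=M\,r^{-\frac{r+1}{r-1}},
\end{equation}
with $C=4/e^2$ at $r=1$. It is convenient to expand in $g$, where
\begin{equation}
1/g=1/f_0+\ln C .
\label{g}
\end{equation}
Throughout, A is the species whose pairing we study. It is the majority for
$\eta<1$ and the minority for $\eta>1$. Expansions in $g$ are taken at fixed
$\eta$ and $r$. From now on $p_A=1$.

Let $G_i=(i\Omega-\xi_i)^{-1}$, $P=(\bm P,\Omega)$ and
$\int_P=\int d^2P\,d\Omega/(2\pi)^3$. Outside the arguments of propagators and
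bubbles, $P$ means $|\bm P|$. Integrating out B adds
$\sum_n(U^n/n)\,\mathrm{Tr}(G_Bn_A)^n$ to the action of A. Through order $U^3$,
only two terms contribute to the two-particle vertex. One is the $n=2$ loop.
The other is the $n=3$ loop with an A line joining two of its vertices, in
either direction. Products of two such loops begin at order $U^4$.

Consider the process $(\bm k,-\bm k)\to(\bm k',-\bm k')$ on the Fermi circle at
zero frequency. Let $\theta\in[0,\pi]$ be the scattering angle and
$\bm q=\bm k-\bm k'$, so that $q=2\sin(\theta/2)$. The irreducible vertex,
before antisymmetrization, is
\begin{align}
\Gamma(\theta)&=U^2\!\int_P G_B(P-k)G_B(P-k')\,[1-2U\Pi(P)],
\label{Gamma}\\
\Pi(P)&=\int_KG_A(K)\,[G_B(P-K)+G_B(P+K)].
\end{align}
The two terms of $\Pi$ are the particle-particle and particle-hole bubbles,
$\Pi_{pp}$ and $\Pi_{ph}$. The factor 2 appears because either member of the
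Cooper pair can carry the internal A line. We write
\begin{equation}
-N_A\Gamma=Mg^2F(\theta),\quad
\lambda_l=Mg^2\!\int_0^\pi\!\frac{d\theta}{\pi}F(\theta)\cos l\theta .
\label{defF}
\end{equation}
Pairing occurs in the odd channel with the largest $\lambda_l>0$.

\textit{Reduction to the Fermi surface:}
We differentiate Eq.~(\ref{Gamma}) with respect to $\mu_B$. Under the integral,
$\partial_{\mu_B}$ may be replaced by
$\mathcal D=\partial_{\mu_B}+i\partial_\Omega$, since the added term is a total
derivative. This is a Cauchy-Riemann operator, and
$\mathcal DG_B=2\pi\delta(\Omega)\delta(\xi_B)$. Each of the three B lines is
thus placed on its Fermi circle in turn. The two lines displayed in
Eq.~(\ref{Gamma}) contribute equally by reflection symmetry, and we find
\begin{equation}
\frac{\partial\Gamma}{\partial\mu_B}=
-4m_BN_BU^2\,\PV\av{\frac{1-2U\Pi(\bm k+\bm p,0)}{q^2+2\bm q\cdot\bm p}}
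-2N_BU^3R .
\label{dGamma}
\end{equation}
Here $\av{\cdots}$ averages over the direction of $\bm p$ at $|\bm p|=\eta$,
and PV is the principal value. The B line inside $\Pi$ produces
\begin{equation}
R=\int_PG_B(P-k)G_B(P-k')\sum_\pm\av{G_A(\bm P-\bm p,\pm\Omega)},
\end{equation}
where the upper sign comes from $\Pi_{pp}$ and the lower one from $\Pi_{ph}$.
This is the only term that still contains a frequency integral. We now show
that it vanishes for all $r$ and all $\eta\neq1$.

Put $\Delta=1-\eta^2$, $y=2m_B\Omega/P$, and
\begin{equation}
s=P+\frac{\Delta}{P}-iy,\qquad t_\pm=P-\frac{\Delta}{P}\mp iry .
\end{equation}
Then $G_B(P-k)=-(2m_B/P)/(s-2\cos\varphi)$, where $\varphi$ is the angle
between $\bm P$ and $\bm k$. Similarly
$\av{G_A}=-(2m_A/P)\,j(t_\pm)$ with $j(t)=1/\sqrt{t^2-4\eta^2}$. For $l\ge0$,
\[
\int_0^{2\pi}\!\frac{d\varphi}{2\pi}\frac{e^{\pm il\varphi}}{s-2\cos\varphi}
=\frac{z^l}{\sqrt{s^2-4}},\quad z=\frac{s-\sqrt{s^2-4}}{2}.
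\]
The square roots are cut between their branch points and behave as $s$ and $t$
at infinity. Hence $j(t)$ is odd and $h_l(s)=z^{2l}/(s^2-4)$ is even. The $l$th
harmonic of $R(\theta)$ is
\begin{equation}
R_l\propto\int_0^\infty\!\frac{dP}{P}\int_{-\infty}^\infty\!dy\;
h_l(s)\,[\,j(t_+)+j(t_-)\,].
\label{Rl}
\end{equation}
The integral converges absolutely. Its only singular points are $y=0$,
$P=|1\pm\eta|$, where the integrand grows as the distance to the power $-3/2$.
At large $|s|$ the integrand is $O(|s|^{-3})$.

For $\eta<1$ we make the inversion $P\to\Delta/P$ at fixed $y$. It preserves
the measure and $s$, and sends $t_\pm\to-t_\mp$. Therefore $R_l=-R_l=0$. The
particle-particle and particle-hole terms cancel each other.

For $\eta>1$ we use $(P,y)\to(|\Delta|/P,-y)$, which sends $s\to-s$ and
$t_\pm\to t_\mp$. The two terms of Eq.~(\ref{Rl}) are now equal, so it suffices
to show that the first vanishes. With $x=P^2$ and $\nu=iyP$ it is proportional
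to $\int_{-i\infty}^{i\infty}d\nu\,J(\nu)$, where
\begin{align}
J(\nu)&=\int_0^\infty\!dx\,\frac{z^{2l}}{S_1^2S_2},\qquad
z^2=\frac{4x}{(x+\Delta-\nu+S_1)^2},\nonumber\\
S_1^2&=\prod_\pm\Big[x-\big(\sqrt{\eta^2+\nu}\pm1\big)^2\Big],\nonumber\\
S_2^2&=\prod_\pm\Big[x-\big(\sqrt{1+r\nu}\pm\eta\big)^2\Big].
\end{align}
The branches are fixed by $S_1=P\sqrt{s^2-4}$ and $S_2=P/j(t_+)$. The function
$J$ is analytic off the real axis, and $J(\nu^*)=J(\nu)^*$.

Take $\nu>0$. Let $Y(x)$ be the same algebraic expression as the integrand, but
with each $S_n$ cut between its two zeros and $S_n\simeq x$ at infinity. Then
$Y$ is analytic in the lower half plane, real and regular for $x<0$, free of a
pole at $x=0$, and $O(|x|^{-3})$. Closing the contour gives
$\mathrm{Im}\int_0^\infty Y(x-i0)\,dx=0$.

The integrand of $J(\nu+i0)$ equals $Y(x-i0)$, with one exception. If
$1+r\nu<\eta^2$, it has the opposite sign on $0<x<x_1$, where
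$x_1=(\eta-\sqrt{1+r\nu})^2$. In that case
\[
x_1<(\eta-1)^2<\big(\sqrt{\eta^2+\nu}-1\big)^2 ,
\]
so the integrand is real on this interval and its sign does not affect the
imaginary part. Thus $\mathrm{Im}\,J(\nu+i0)=0$ for all $\nu>0$, and $J$ is
analytic in the whole right half plane.

At the origin $J$ grows at most as $|\nu|^{-1/2}$. At large $|\nu|$ the
singularities in $x$ lie within $O(|\nu|^{1/2})$ of $\nu$ and $r\nu$. Rotating
the $x$ contour away from them gives $J=O(|\nu|^{-2})$. The $\nu$ contour can
therefore be closed to the right, and $R_l=0$.

\textit{Closed form of the vertex:}
Equation (\ref{dGamma}) now needs $\Pi$ only at zero frequency and for
$|1-\eta|<P<1+\eta$, where the two displaced Fermi circles intersect. For equal
masses and densities these bubbles are familiar from Ref.~\cite{ERZ}. For the
general case we use, with $n(\xi)$ the Fermi step,
\begin{align*}
\frac{n(\xi_A)-n(\xi_B)}{\xi_A-\xi_B}
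&=-\int_0^1\!d\tau\,\delta\big(\tau\xi_A+(1-\tau)\xi_B\big),\\
\frac{1-n(\xi_A)-n(\xi_B)}{\xi_A+\xi_B}
&=\int_0^1\!d\tau\,\delta\big(\tau\xi_A-(1-\tau)\xi_B\big).
\end{align*}
As a function of $\bm K$, each argument is a paraboloid with inverse mass
$\kappa_\pm=\tau/m_A\pm(1-\tau)/m_B$. It takes the value zero because the Fermi
circles intersect, so the $\bm K$ integral gives $1/(2\pi|\kappa_\pm|)$.
Integration over $\tau$ yields $\Pi_{ph}=-N_r\frac{r+1}{r-1}\ln r$.

In $\Pi_{pp}$ we have $d\tau=m_r\,d\kappa_-$ with $-1/m_B<\kappa_-<1/m_A$, and
the cutoff matters near $\kappa_-=0$. There the zero set is a large circle of
radius $P/[(m_A+m_B)|\kappa_-|]$ that passes close to the origin. For
$|\kappa_-|<\kappa_0=2P/[(m_A+m_B)\Lambda]$, only the fraction
$(2/\pi)\arcsin(|\kappa_-|/\kappa_0)$ of it lies inside the cutoff. Since
$\int_0^1dv\,(\arcsin v)/v=(\pi/2)\ln2$, the two signs of $\kappa_-$ contribute
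$N_r\ln[2/(m_A\kappa_0)]$ and $N_r\ln[2/(m_B\kappa_0)]$. Hence
$\Pi_{pp}=N_r\ln(M\Lambda^2/P^2)$, and
\begin{equation}
\Pi(\bm P,0)=N_r\ln(C\Lambda^2/P^2).
\end{equation}

We insert this in Eq.~(\ref{dGamma}) and express $U$ through $g$, which removes
both $\Lambda$ and $C$. The vertex vanishes at $\mu_B=0$, where a closed B loop
is zero. Integrating over $\mu_B=u^2/2m_B$, we obtain through third order
\begin{equation}
F(\theta)=\frac4q\int_0^\eta\!u\,du\;
\PV\av{\frac{1+2g\ln|\bm k+\bm p|^2}{q+2u\cos\varphi}}_{|\bm p|=u},
\label{Fint}
\end{equation}
where $\varphi$ is now the angle from $\bm q$ to $\bm p$.

The angle $\gamma$ from $\bm q$ to $\bm k$ satisfies $\cos\gamma=q/2$. With
$\rho=\min(u,1/u)$,
\[
\ln|\bm k+\bm p|^2=\ln\max(1,u^2)
-2\sum_{n\ge1}\frac{(-\rho)^n}{n}\cos n(\varphi-\gamma).
\]
Also $\av{\cos n\varphi/(q+2u\cos\varphi)}=(-\zeta)^n/\sigma$, where
$\sigma=\sqrt{q^2-4u^2}$ and $\zeta=(q-\sigma)/2u$. For $q<2u$ the principal
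value is the real part at $q+i0$. Summing the series, the average of the
logarithm in Eq.~(\ref{Fint}) becomes
\[
\mathrm{Re}\,\frac{\ln\max(1,u^2)+\ln(1-q\rho\zeta+\rho^2\zeta^2)}{\sigma}.
\]
Because $q\zeta=u(1+\zeta^2)$, the argument of the last logarithm is $1-u^2$
for $u<1$ and $-\zeta^2(1-u^{-2})$ for $u>1$. In the second case $q<2u$, and
$-\zeta^2=e^{2i\alpha_u}$ with $\alpha_u=\arcsin(q/2u)$. Therefore
\begin{equation}
\PV\av{\frac{\ln|\bm k+\bm p|^2}{q+2u\cos\varphi}}=
\begin{cases}
\ln(1-u^2)\,\mathrm{Re}\,\sigma^{-1},&u<1,\\[2pt]
2\alpha_u/\sqrt{4u^2-q^2},&u>1.
\end{cases}
\end{equation}

For the majority species, $\eta\le1$, this gives
\begin{align}
F&=\frac4q\int_0^\eta\!u\,du\,[1+2g\ln(1-u^2)]\,\mathrm{Re}\,\sigma^{-1}
\label{running}\\
&=\int_w^1\!dv\,\Big\{1+2g\ln\Big[1-(1-v^2)\sin^2\frac\theta2\Big]\Big\},
\label{vform}
\end{align}
where $v=\sigma/q$ and $w=\mathrm{Re}\sqrt{1-4\eta^2/q^2}$. Equation
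(\ref{running}) has a simple meaning. The whole third-order correction is
reproduced by second-order theory if a B atom of momentum $p$ is assigned the
coupling $g(p)$ with $1/g(p)=\ln\{C/[a^2(p_A^2-p^2)]\}$. The last integration
is elementary:
\begin{align}
F={}&1-w+2g\Big\{\cot\frac\theta2\Big[\theta
-2\arctan\Big(w\tan\frac\theta2\Big)\Big]\nonumber\\
&-2(1-w)-w\ln(1-\eta^2)\Big\},\qquad\eta\le1 .
\label{Fmaj}
\end{align}

For the minority species we start from $\eta=1$, where the braces equal
$\theta\cot(\theta/2)-2$. The range $1<u<\eta$ adds
\[
2\int_{\alpha_\eta}^{\theta/2}\frac{\alpha\,d\alpha}{\sin^2\alpha}
=2\alpha_\eta\cot\alpha_\eta-\theta\cot\frac\theta2+\ln\eta^2 .
\]
With $\sin\alpha_\eta=\eta^{-1}\sin(\theta/2)$, we arrive at
\begin{equation}
F=1+2g\,\big[\,2\alpha_\eta\cot\alpha_\eta-2+\ln\eta^2\,\big],\qquad\eta\ge1 .
\label{Fmin}
\end{equation}

\textit{Pairing symmetry and critical temperatures:}
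To project Eq.~(\ref{running}) on $l=1$ we use $Q=q^2$ as the angular variable.
The harmonic of $(4u/q)\,\mathrm{Re}\,\sigma^{-1}$ is
\[
\frac{4u}{\pi}\int_{4u^2}^4\frac{(1/Q-1/2)\,dQ}{\sqrt{(Q-4u^2)(4-Q)}}=1-2u .
\]
To project Eq.~(\ref{Fmin}) we use
\begin{gather*}
\alpha\cot\alpha=1-\sum_{n\ge1}\frac{4^n(n!)^2}{2n\,(2n+1)!}\sin^{2n}\alpha,\\
\int_0^\pi\frac{d\theta}{\pi}\cos\theta\,\sin^{2n}\frac\theta2
=-\frac1{4^n}\binom{2n}{n-1}.
\end{gather*}
With $\Theta$ the unit step, the $p$-wave coupling is
\begin{equation}
\lambda_1=M\big[g^2\eta(1-\eta)\Theta(1-\eta)+2g^3\Phi(\eta)\big]+O(g^4).
\label{lambda}
\end{equation}
The function $\Phi$ does not depend on the masses. For $\eta\le1$,
\begin{align}
\Phi={}&\int_0^\eta du\,(1-2u)\ln(1-u^2)\nonumber\\
={}&(1+\eta)(2-\eta)\ln(1+\eta)\nonumber\\
&+\eta(1-\eta)\ln(1-\eta)-\eta(2-\eta),
\end{align}
and for $\eta\ge1$,
\begin{align}
\Phi&=\sum_{n\ge1}\frac{\eta^{-2n}}{(n+1)(2n+1)}\nonumber\\
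&=-1+\sum_\pm\eta(\eta\pm1)\ln(1\pm\eta^{-1}).
\label{Phimin}
\end{align}
The two expressions meet at $\Phi(1)=2\ln2-1$.

For weak repulsion, $g>0$, the $p$-wave channel leads at every imbalance.
Integration by parts in Eq.~(\ref{defF}) gives
\[
\lambda_l=Mg^2\int_0^\pi\frac{d\theta}{\pi}\,[-F'(\theta)]\,
\frac{\sin l\theta}{l}.
\]
For $l\ge2$ and $0<\theta<\pi$ we have $|\sin l\theta|<l\sin\theta$. Hence
$\lambda_1>|\lambda_l|$ whenever $F$ is nonincreasing and not constant. This
holds for $\eta\ge1$ because $\alpha\cot\alpha$ decreases. For $\eta<1$, the
integrand of Eq.~(\ref{vform}) decreases with $\theta$ and the lower limit $w$
does not decrease. So $F$ is decreasing provided $1+2g\ln(1-\eta^2)\ge0$. In
the remaining window, $1-\eta^2<e^{-1/2g}$, we have $w<e^{-1/4g}$. There $F$
differs from its value at $\eta=1$ by an exponentially small amount, uniformly
in $\theta$, and the ordering persists at small $g$.

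Self-energy corrections and retardation change the effective coupling only at
fourth order, as in 3D \cite{Efremov3D}. Thus
$\ln(\eps_{FA}/T_{cA})=1/\lambda_1$ within the error of Eq.~(\ref{lambda}).
Using Eq.~(\ref{g}), we find for the majority species
\begin{align}
\ln\frac{\eps_{FA}}{T_{cA}}&=\frac{1}{M\eta(1-\eta)}
\left[\frac1{f_0^2}-\frac{2b}{f_0}\right]+O(1),\label{Tmaj}\\
b&=\frac{\Phi(\eta)}{\eta(1-\eta)}+\frac{r+1}{r-1}\ln r-\ln\frac{(1+r)^2}{r}.
\nonumber
\end{align}
The first term reproduces Eq.~(\ref{old}) at $r=1$. Together, the two terms
contain everything in $\ln T_{cA}$ that diverges as $f_0\to0$.

At fixed $p_A$ we have
$\partial_\eta\lambda_1=Mg^2(1-2\eta)[1+2g\ln(1-\eta^2)]$. The optimal density
ratio therefore stays at $n_B/n_A=1/4$ through third order, for all masses.
There $\Phi=\frac94\ln3-\frac52\ln2-\frac34\simeq-0.0110$, and
Eq.~(\ref{Tmaj}) gives
\begin{equation}
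\ln\frac{\eps_{FA}}{T_{cA}}\simeq
\begin{cases}
f_0^{-2}-1.139f_0^{-1},&r=1,\\
0.454f_0^{-2}-0.314f_0^{-1},&r=20/3,
\end{cases}
\label{numbers}
\end{equation}
up to $O(1)$. The second line describes $^{40}$K--$^6$Li with either atom as
the majority. In both cases $T_{cA}$ exceeds the second-order estimate at the
same $f_0$ by a factor exponential in $1/f_0$.

For the minority species every term of the series (\ref{Phimin}) is positive.
It therefore pairs at any imbalance and any mass ratio, with
\begin{equation}
\ln\frac{\eps_{FA}}{T_{cA}}=\frac{1+O(f_0)}{2M\Phi(\eta)f_0^3},\qquad\eta>1 .
\label{Tmin}
\end{equation}
The majority is already paired at this temperature. Its gap is exponentially
small, however, and does not alter the power series for $\lambda_1$.

The topological character follows as usual \cite{RK,MST}. For a gap function
$\psi_+e^{i\varphi}+\psi_-e^{-i\varphi}$, the weak-coupling quartic term of the
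free energy is proportional to
$(|\psi_+|^2+|\psi_-|^2)^2+2|\psi_+\psi_-|^2$. This selects a single chirality.
Since $\mu_i>0$, each species enters the weak-pairing phase of
Ref.~\cite{ReadGreen}. An imbalanced mixture thus has two successive
transitions, and below the second one the vortices of either species carry
Majorana modes.

\textit{Comparison with known limits:}
For $\eta\to\infty$, Eq.~(\ref{Fmin}) becomes isotropic, and the term
$\ln\eta^2$ replaces $p_A$ by $p_B$ in the coupling. All dependence on $p_A$
then drops out, as it must for two slow impurities in a Fermi sea.

At $\eta=r=1$, with $I=2f_0$, our result reads
\begin{equation}
-N_A\Gamma=I^2+I^3\Big[\theta\cot\frac\theta2-2\ln2\Big]+O(I^4).
\label{bal}
\end{equation}
To this order it is also the same-spin Landau function
$F^{\uparrow\uparrow}(\theta)$, because the direct term vanishes in the dynamic
limit by conservation of B atoms. Kane obtained the angular averages
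$F_0^{\uparrow\uparrow}=I^2+O(I^4)$ and
$F_0^{\uparrow\downarrow}=I+(1-\ln2)I^2+O(I^3)$ by a different method
\cite{Kane}, the latter confirming Ref.~\cite{ERZ}.

These values provide two independent tests. First,
$\int_0^\pi\theta\cot(\theta/2)\,d\theta=2\pi\ln2$, so the cubic term of
Eq.~(\ref{bal}) averages to zero, as required. Second, the Pauli principle
makes the same-spin forward scattering amplitude vanish. To this order that
means
\[
F^{\uparrow\uparrow}(\theta=0)=(F_0^{\uparrow\downarrow})^2
=I^2+(2-2\ln2)I^3 ,
\]
which Eq.~(\ref{bal}) also satisfies. Together the tests confirm the
normalization of the angle-dependent term.

The $p$-wave harmonic of Eq.~(\ref{bal}) is
\begin{equation}
\lambda_1=8(2\ln2-1)f_0^3\simeq3.09f_0^3 .
\end{equation}
Attraction at this special point has long been known \cite{Chubukov,FKST}. The
coefficient differs from the numerical values $4.1$ \cite{Chubukov} and $6.1$
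\cite{Efremov2D}. The latter is close to twice ours, but we have not traced the
origin of the difference.

\textit{Conclusion:}
We have evaluated the third-order Kohn-Luttinger vertex of a 2D two-species
Fermi gas in closed form. The masses enter only through an overall factor and
the scale of the logarithmic coupling. The result gives the full divergent part
of the exponent of the majority critical temperature and the leading exponent
for the minority, and both species form chiral $p$-wave superfluids. The
constant prefactor of the majority $T_c$ requires the fourth order and is not
determined here. The expansion also indicates its own range of validity. At the
value $f_0\simeq0.8$ used in Ref.~\cite{MST}, the two terms in the first line of
Eq.~(\ref{numbers}) are $1.56$ and $-1.42$, so a quantitative prediction there
requires a nonperturbative calculation.

\end{document}
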